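\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Am}{A_{\mathrm{max}}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ww}{\mathbf{w}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rhp}{Riemann-Hilbert Problem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{note}{Note}

\title[Suleimanov-Talanov focusing is generic]{Suleimanov-Talanov Focusing Is Generic: The Maximal Amplitude in the Semiclassical Focusing Nonlinear Schr\"odinger Equation}
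\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Buckingham, Jenkins, and Miller proved that soliton ensembles approximating Talanov's semicircular pulse focus to an amplitude of order $1/\eps$, with the Painlev\'e-III profile predicted by Suleimanov. They also argued that such focusing is exceptional. We determine how strongly a general real single-lobe pulse can focus, for exact Cauchy data and at all times. We find an explicit function $\nu(x,t)$ such that $\eps|\psi|\le4\nu+o(1)$, and we show that a solution reaching this bound must have Suleimanov's profile. The bound is sharp. For every positive single-lobe Schwartz pulse and every point $(x,t)$, a real perturbation smaller than all powers of $\eps$ attains it there. For a Baire-generic pulse, independent of $\eps$, it is attained at every point along a sequence $\eps\to0$, and $\nu>0$ whenever $t\neq0$. Talanov's pulse is the only one that can focus all of its mass into such a peak.
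\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

The Cauchy problem for the focusing nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
\ii\eps\psi_t+\tfrac12\eps^2\psi_{xx}+|\psi|^2\psi=0,\qquad\psi(x,0)=A(x),
\end{equation}
with $0<\eps\ll1$ describes a pulse in which nonlinearity dominates dispersion. Conservation of mass and energy allows the amplitude to reach the order $1/\eps$, but no more. Most solutions with known asymptotics stay far below this limit. The modulated waves studied in \cite{KMM} are bounded independently of $\eps$, and so are the spikes near a gradient catastrophe \cite{BT13}.

The exception comes from Talanov's solution \cite{Talanov} of the dispersionless equations, a semicircular pulse that shrinks to a point in finite time. Suleimanov \cite{Suleimanov} proposed that dispersion stops such a collapse in a peak described by a special solution $\Psi(X,T)$ of the NLS equation, later called the rogue wave of infinite order \cite{BLM}. Buckingham, Jenkins, and Miller \cite{BJM} proved this for reflectionless approximations of the semicircle, called soliton ensembles. Near the focus these satisfy
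\begin{equation}\label{peak}
\eps\,\psi(x^\circ+\eps^2X,t^\circ+\eps^3T)\approx\nu\Psi(\nu X,\nu^2T)
\end{equation}
up to a constant phase, where $8\nu$ is the mass of the pulse. They named this behavior \emph{Suleimanov-Talanov focusing}. Their proof needs the WKB phase and tail integrals of $A$ to be polynomials, so that all the solitons are in phase at the focus. They gave evidence that the phenomenon is nongeneric, and pointed out that even a proper formulation of this statement is difficult.

In this paper we ask how large $\eps|\psi(x,t)|$ can be for a general single-lobe pulse $A$. Let $\varrho(s)$ be the density of the Zakharov-Shabat eigenvalues $\ii s$ of $A$. Write $\varrho=\varrho_-+\varrho_+$, where the two terms come from the parts of the pulse to the left and to the right of $x$. The answer is given by
\begin{equation}\label{nu-intro}
\nu(x,t):=\int_0^{\max A}s\,\min\Big\{\varrho_-(s;x),\ \varrho_+(s;x),\ \dist\Big(\frac{2ts}{\pi},\varrho(s)\Z\Big)\Big\}\,\dd s.
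\end{equation}
We prove the following.
\begin{itemize}
\item At every point, before or after wave breaking, $\eps|\psi|\le4\nu+o(1)$. The net mass carried across $x$ obeys the same bound. If the amplitude bound is reached, then \eqref{peak} holds up to a phase (Theorem~\ref{thm:bound}).
\item For a positive Schwartz pulse and any chosen point, a real perturbation of size $O(\eps^\infty)$ produces \eqref{peak} there, with the optimal value \eqref{nu-intro} of $\nu$ (Theorem~\ref{thm:attain}).
\item For a generic pulse no perturbation is needed. The exact solutions of \eqref{nls} satisfy \eqref{peak} near every point along a sequence $\eps\to0$ (Theorem~\ref{thm:generic}).
\end{itemize}
Thus Suleimanov's profile is the shape of every maximal focusing event, and among smooth data such events are typical in the sense of Baire. The table compares these results with earlier ones.
\begin{center}\small
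\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Initial data}&\textbf{Location}&\textbf{Amplitude}&\textbf{Regularization}\\\hline
Analytic scattering data \cite{BT13}&first breaking&$O(1)$&Painlev\'e-I\\\hline
Semicircular ensembles \cite{BJM}&discrete points&$\|A\|_2^2/(2\eps)$&Suleimanov\\\hline
Generic exact data (this work)&all $x$, all $t\ne0$&$4\nu(x,t)/\eps$&Suleimanov\\\hline
\end{tabular}
\end{center}

Formula \eqref{nu-intro} comes from counting zeros. The two Jost solutions are bounded analytic functions whose ratio at the eigenvalues is prescribed. A tall peak forms when this interpolation is achieved with few zeros. The moduli of the prescribed values force a density $|\varrho_+-\varrho_-|$ of zeros, and their sign changes force a density $\varrho-2\dist(2ts/\pi,\varrho\Z)$. We show that these are the only obstructions. No $g$-function or assumption on the genus is needed.

\begin{note}
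Theorem~\ref{thm:generic} concerns Baire category and sequences of values of $\eps$. It makes no claim about random data or about a particular analytic pulse. It is therefore compatible with the short-time theory for analytic data \cite{Gerard,Thomann} and with the computation of the first dispersionless singularity in \cite[Section~2.5]{BJM}. The sensitivity of \eqref{nls} to a loss of analyticity was observed numerically in \cite{CM}.
\end{note}

\begin{note}
The classical bound for a multisoliton is twice the sum of the imaginary parts of its eigenvalues, and \cite{BT17} gives a finite-gap analogue. Here that bound is asymptotic to $\|A\|_2^2/(2\eps)$, whatever the point $(x,t)$. Solutions whose constituents are all aligned converge to $\Psi$ in several settings \cite{BLM,BB,GMM}. In our results only part of the mass focuses, and the amount is determined by the dynamics. Our use of alternating signs follows the alternation arguments of approximation theory. The same positivity underlies Lax-Levermore theory \cite{LL} for the odd flows of the NLS hierarchy \cite{EJLM}.
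\end{note}

\section{Preliminary material and results}

\subsection{Pulses and their eigenvalue densities}

\begin{definition}[Pulses]
A \emph{pulse} is a continuous integrable function $A:\R\to[0,\infty)$ with $\Am:=A(0)>0$ that is smooth on $\{A>0\}$ and satisfies $xA'(x)<0$ there for $x\ne0$. We write $\mathcal K$ for the set of real Schwartz functions with $xA'(x)<0$ for all $x\neq0$.
\end{definition}

Pulses are single-lobe potentials in the sense of Klaus and Shaw \cite{KS}. The semicircle is a pulse, and $\mathcal K$ contains $\sech x$ and $\ee^{-x^2}$. The set $\mathcal K$ is a $G_\delta$ subset of the real Schwartz space, so it is a Baire space.

For $0<s<\Am$ define
\begin{equation}\label{rho}
\varrho_\pm(s;x):=\frac s\pi\int_{\{\pm(y-x)>0,\ A(y)>s\}}\frac{\dd y}{\sqrt{A(y)^2-s^2}},\qquad\varrho:=\varrho_-+\varrho_+.
\end{equation}
The function $\varrho$ is smooth, positive, and independent of $x$. The functions $\varrho_\pm$ are continuous in $s$, and smooth for $s<A(x)$. Exchanging the order of integration gives
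\begin{equation}\label{mass}
4\int_0^{\Am}s\varrho_\pm\,\dd s=M_\pm(x):=\int_{\pm(y-x)>0}A(y)^2\,\dd y,\qquad M:=M_-+M_+.
\end{equation}
We set
\begin{equation}\label{nu}
\varrho_0(s;t):=\dist\Big(\frac{2ts}\pi,\varrho(s)\Z\Big),\qquad\omega:=\min\{\varrho_-,\varrho_+,\varrho_0\},\qquad\nu(x,t):=\int_0^{\Am}s\,\omega\,\dd s.
\end{equation}
We will use the elementary identity
\begin{equation}\label{alias}
\min_{K\in\Z}\Big|(2K+1)\varrho+\frac{4ts}\pi\Big|=\varrho-2\varrho_0.
\end{equation}

We regard a density $f$ on $(0,\Am)$ as a measure on the imaginary axis. Its Green potential in the upper half-plane $\C_+$ is
\[
G[f](\lambda):=\int_0^{\Am}\log\Big|\frac{\lambda+\ii s}{\lambda-\ii s}\Big|f(s)\,\dd s,\qquad\text{so that}\qquad-\Delta G[f]=2\pi f.
\]
Comparing Laplacians and boundary values for each fixed $y$ gives
\begin{equation}\label{green}
G[\varrho_\pm](\lambda)=\int_{\pm(y-x)>0}\Big(\Im\lambda-\big|\Im\sqrt{\lambda^2+A(y)^2}\big|\Big)\,\dd y.
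\end{equation}
The integrand lies between $0$ and $A(y)$. Hence $G[\varrho_\pm]$ is continuous and tends to zero at $\R\cup\{\infty\}$.

In this notation, the phase and tail integrals of \cite{BJM} are
\[
\Phi(s):=\pi\int_s^{\Am}\varrho(s')\,\dd s',\qquad\Xi(s):=G[\varrho_+(\cdot;0)-\varrho_-(\cdot;0)](\ii s).
\]
Put $\kappa(y,s):=\sqrt{\max\{s^2-A(y)^2,0\}}$. Then \eqref{green} gives
\begin{equation}\label{tail}
\Xi(s)-2sx=G[\varrho_+(\cdot;x)-\varrho_-(\cdot;x)](\ii s)-2\int_0^x\kappa(y,s)\,\dd y.
\end{equation}

\subsection{Semiclassical direct scattering}

Let $\psi$ be a Schwartz solution of the NLS equation. Its Lax pair is
\begin{equation}\label{lax}
\eps\ww_x=(-\ii\lambda\sigma_3+\mathbf U)\ww,\qquad\eps\ww_t=(-\ii\lambda^2\sigma_3+\lambda\mathbf U+\mathbf U_0)\ww,\qquad\mathbf U:=\begin{pmatrix}0&\psi\\-\psi^*&0\end{pmatrix},
\end{equation}
where $\mathbf U_0$ is skew-Hermitian and independent of $\lambda$. The Jost solutions $\ww_\pm=\ee^{\pm\ii(\lambda x+\lambda^2t)/\eps}\ff_\pm$ solve both equations. They are normalized by $\ff_-\to(1,0)^\top$ as $x\to-\infty$ and $\ff_+\to(0,1)^\top$ as $x\to+\infty$. The vectors $\ff_\pm$ and the conserved Wronskian $a:=\det[\ff_-,\ff_+]$ are analytic in $\C_+$, and
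\begin{equation}\label{basic}
\|\ff_\pm\|\le1,\qquad|a|\le1,\qquad a(\lambda)=1-\frac{\ii\|\psi\|_2^2}{2\eps\lambda}+O(\lambda^{-2})\quad\text{as }\lambda\to\infty.
\end{equation}
The components of $\ff_-$ satisfy
\begin{equation}\label{volterra}
f_{-,1}(x)=1+\frac1\eps\int_{-\infty}^x\psi f_{-,2}\,\dd y,\qquad f_{-,2}(x)=-\frac1\eps\int_{-\infty}^x\ee^{2\ii\lambda(x-y)/\eps}\psi^*f_{-,1}\,\dd y,
\end{equation}
and there are similar equations for $\ff_+$. By Young's inequality,
\begin{equation}\label{large}
|f_{-,1}-1|\le\frac1{2\eps\Im\lambda}\int_{-\infty}^x|\psi|^2\,\dd y,\qquad|f_{+,2}-1|\le\frac1{2\eps\Im\lambda}\int_x^\infty|\psi|^2\,\dd y.
\end{equation}
The eigenvalues are the zeros of $a$. At an eigenvalue $\ii s_n$ we have $\ww_-=\tau_n\ww_+$ with a constant connection coefficient $\tau_n$. Equivalently,
\begin{equation}\label{gamma}
\ff_-(\ii s_n)=\gamma_n\ff_+(\ii s_n),\qquad\gamma_n:=\tau_n\ee^{-(2s_nx+2\ii s_n^2t)/\eps}.
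\end{equation}

\begin{definition}[Admissible data]
A family of Schwartz functions $\psi_0^\eps$, defined for a set of values of $\eps$ accumulating at zero, is \emph{admissible} for a pulse $A$ if it has the following properties.
\begin{itemize}
\item The mass $\|\psi_0^\eps\|_2^2$ tends to $M$, and the energy $\eps^2\|\partial_x\psi^\eps_0\|_2^2-\|\psi^\eps_0\|_4^4$ is bounded above.
\item Let $I\subset(0,\Am)$ be a compact interval. For small $\eps$ and each integer $n$ with $\pi\eps(n+\frac12)\in\Phi(I)$, there is an imaginary eigenvalue $\ii s_n$ with real $\tau_n$ such that, uniformly in $n$,
\[
\Phi(s_n)=\pi\eps(n+\tfrac12)+o(\eps),\qquad(-1)^{n+1}\tau_n>0,\qquad\eps\log|\tau_n|=\Xi(s_n)+o(1).
\]
\end{itemize}
We call the numbers $s_n$ \emph{nodes}.
\end{definition}

Soliton ensembles are admissible, by their definition and the trace formulae. The next result shows that the exact data $\psi_0^\eps=A$ are admissible for every $A\in\mathcal K$. It is the standard WKB description, carried to all orders; compare \cite{HK}.

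\begin{prop}[Discrete data to all orders]\label{prop:wkb}
Let $A\in\mathcal K$, let $I\subset(0,\Am)$ be a compact interval, and let $N\ge2$. There are real functions $\Phi_\eps=\Phi+O(\eps^2)$ and $\Xi_\eps=\Xi+O(\eps)$, with the same estimates for all derivatives near $I$, such that the following holds. The eigenvalues of $A$ on $\ii I$ are simple, are labeled by consecutive integers, and satisfy
\[
\Phi_\eps(s_n)=\pi\eps(n+\tfrac12)+O(\eps^N),\qquad\tau_n=(-1)^{n+1}\ee^{\Xi_\eps(s_n)/\eps}\big(1+O(\eps^N)\big).
\]
Each solution in $I$ of $\Phi_\eps(s)=\pi\eps(n+\frac12)$ lies within $O(\eps^N)$ of such a node.
\end{prop}

We also need to know that inverse scattering is well conditioned at $t=0$.

\begin{prop}[Stability at $t=0$]\label{prop:stable}
Let $A$ and $I$ be as above. There are exponents $c_0,c_1,\dots$ with the following property. Let $N>c_0$, and for some of the nodes $s_n\in I$ let real numbers
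\[
\widetilde s_n=s_n+O(\eps^N),\qquad\widetilde\tau_n=\tau_n\big(1+O(\eps^N)\big)
\]
be given. Then for small $\eps$ there is a real Schwartz function $\widetilde A$ whose discrete data are those of $A$ with these replacements. It satisfies
\[
|\partial_x^k(\widetilde A-A)(x)|\le C_k\eps^{N-c_k}w(x),\qquad k\ge0,
\]
for every bounded weight $w>0$ such that $\log w$ is Lipschitz and $\partial_x^kA=O(w)$ for all $k\ge0$.
\end{prop}

Both propositions are proved in Appendix~\ref{app}.

\subsection{Results}

We define Suleimanov's profile as in \cite{BLM,BJM}.

\begin{rhp}[Rogue wave of infinite order]\label{rhp}
Let $\vartheta:=\Lambda X+\Lambda^2T$. Find a $2\times2$ matrix $\mathbf R(\Lambda)$, analytic for $|\Lambda|\ne1$ and tending to $\mathbb I$ at infinity, whose exterior and interior boundary values $\mathbf R_+$ and $\mathbf R_-$ satisfy
\[
\mathbf R_+=\mathbf R_-\ee^{-\ii(\vartheta+2/\Lambda)\sigma_3}\mathbf Q^{-1}\ee^{\ii(\vartheta+2/\Lambda)\sigma_3},\qquad\mathbf Q:=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}.
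\]
\end{rhp}

The solution exists and is unique. The function $\Psi(X,T):=2\ii\lim_{\Lambda\to\infty}\Lambda R_{12}$ solves the NLS equation with $\eps=1$. It has mass $8$, and $\Psi(0,0)=4$.

\subsubsection{The maximal amplitude}

\begin{thm}[Amplitude bound and rigidity]\label{thm:bound}
Let $A$ be a pulse, and let $\psi^\eps$ solve the NLS equation with admissible data. Let $(x_\eps,t_\eps)\to(x,t)\in\R^2$ and put $\nu=\nu(x,t)$. Then
\begin{gather}
\limsup_{\eps\to0}\ \eps|\psi^\eps(x_\eps,t_\eps)|\le4\nu,\label{amp}\\
\limsup_{\eps\to0}\ \Big|\int_{-\infty}^{x_\eps}|\psi^\eps(y,t_\eps)|^2\,\dd y-\int_{-\infty}^xA(y)^2\,\dd y\Big|\le4\nu.\label{transport}
\end{gather}
If $\eps\psi^\eps(x_\eps,t_\eps)\to4\nu\ee^{\ii\theta}$ along a sequence, then along that sequence
\begin{equation}\label{profile}
\eps\,\psi^\eps(x_\eps+\eps^2X,t_\eps+\eps^3T)\to\ee^{\ii\theta}\nu\Psi(\nu X,\nu^2T)
\end{equation}
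locally uniformly in $(X,T)\in\R^2$.
\end{thm}

The proof occupies Sections~\ref{sec:jost} and~\ref{sec:inner}. The peak in \eqref{profile} has mass $8\nu$. The focusing condition of \cite{BJM} is exactly the case in which this is the whole mass.

\begin{cor}[Complete focusing]
For every pulse, $8\nu(x,t)\le M$. Equality holds if and only if $x=0$, the pulse is a semicircle $\Am\sqrt{1-y^2/\ell^2}$ on some interval $[-\ell,\ell]$, and $t$ is an odd multiple of $\pi\ell/(4\Am)$.
\end{cor}

\begin{proof}
The inequality follows from $\omega\le\varrho/2$ and \eqref{mass}. Equality requires $\varrho_-=\varrho_+$ for all $s$, which forces $x=0$. It also requires $4ts/(\pi\varrho(s))$ to be an odd integer, and this integer is constant by continuity. So $\varrho_\pm$ are proportional to $s$. By Abel inversion of \eqref{rho}, the densities $\varrho_\pm(\cdot;0)$ determine $A$. Finally, the semicircle has $\varrho_\pm(s;0)=\ell s/(2\Am)$.
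\end{proof}

\subsubsection{Sharpness and genericity}

For $A\in\mathcal K$, formula \eqref{rho} shows that $\varrho(s)/s\to\infty$ as $s\to0$. Hence $\varrho_0=2|t|s/\pi$ for small $s$, and therefore
\begin{equation}\label{positive}
\nu(x,t)>0\qquad\text{for all }x\in\R\text{ and }t\ne0.
\end{equation}
We call $A\in\mathcal K$ \emph{regular} if $A''(0)<0$ and $A$ is a multiple of $\sech x$ for large $|x|$.

\begin{thm}[Suleimanov-Talanov focusing at a prescribed point]\label{thm:attain}
Let $A\in\mathcal K$, let $(x^\circ,t^\circ)\in\R^2$, and put $\nu=\nu(x^\circ,t^\circ)$. For all small $\eps$ there are real admissible data $A^\eps$, with $A^\eps-A=O(\eps^N)$ in every Schwartz seminorm for every $N$, whose solutions satisfy
\[
\eps\,\psi^\eps(x^\circ+\eps^2X,t^\circ+\eps^3T)\to\nu\Psi(\nu X,\nu^2T)\qquad\text{as }\eps\to0
\]
locally uniformly in $(X,T)$. If $A$ is regular, one can take $A^\eps\in\mathcal K$.
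\end{thm}

The proof is given in Section~\ref{sec:attain}. As an example, take $A=\sech x$. Then $\varrho=1$ and
\[
\nu(0,t)=\int_0^1s\dist(2ts/\pi,\Z)\,\dd s,
\]
which equals $2t/(3\pi)$ for $0\le t\le\pi/4$. So a perturbation beyond all orders can create a peak of height $8t/(3\pi\eps)$ long before the gradient catastrophe at $t=\frac12$. At $t=\pi/4$ such a peak holds two thirds of the mass.

\begin{thm}[Generic Suleimanov-Talanov focusing]\label{thm:generic}
There is a dense $G_\delta$ subset of $\mathcal K$ whose elements $A$ have the following property. Let $\psi^\eps$ be the exact solution of \eqref{nls}. For every $(x,t)\in\R^2$ there are a sequence $\eps\to0$ and points $(x_\eps,t_\eps)\to(x,t)$ along which \eqref{profile} holds with $\theta=0$. In particular, for every compact set $D\subset\R^2$ that is the closure of its interior,
\[
\limsup_{\eps\to0}\ \eps\max_D|\psi^\eps|=4\max_D\nu.
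\]
\end{thm}

\begin{proof}
We first check that $\nu$ is jointly continuous in $(A,x,t)$. For fixed $y$, the kernel in \eqref{rho} has $L^1(\dd s)$ norm $A(y)/\pi$, and it depends continuously on $A(y)$ in that norm. So $\varrho_\pm$ depend continuously on $(A,x)$ in $L^1$. Since $\omega$ is a continuous function of $(\varrho_-,\varrho_+,ts)$ bounded by $\varrho$, the claim follows.

For a rational point $(x,t)$ and an integer $k\ge1$, let $\mathcal U_{x,t,k}$ be the set of $A\in\mathcal K$ for which there is an $\eps<1/k$ with
\[
\max_{|X|,|T|\le k}\big|\eps\psi^\eps(x+\eps^2X,t+\eps^3T)-\nu\Psi(\nu X,\nu^2T)\big|<\frac1k,\qquad\nu=\nu(x,t).
\]
This set is open, because $\nu$ is continuous and the NLS equation is well posed in $H^1$ for fixed $\eps$.

By Theorem~\ref{thm:attain} and the continuity of $\nu$, the closure of $\mathcal U_{x,t,k}$ contains every regular pulse. Regular pulses are dense in $\mathcal K$. Indeed, let $\chi\in C_0^\infty$ be even, nonincreasing in $|x|$, and equal to $1$ near $0$. Then $\chi(x/R)A(x)+R^{-1}\sech x$ is regular and tends to $A$ as $R\to\infty$.

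By Baire's theorem the intersection of the sets $\mathcal U_{x,t,k}$ is a dense $G_\delta$. Approximating an arbitrary $(x,t)$ by rational points gives the first assertion. The second follows from the first and \eqref{amp}.
\end{proof}

\section{Bounds for the Jost solutions at all times}\label{sec:jost}

In this section and the next we work under the hypotheses of Theorem~\ref{thm:bound}. In this section $\ff_\pm$ and $\gamma_n$ are evaluated at $(x_\eps,t_\eps)$. All densities are evaluated at $(x,t)$.

\begin{prop}\label{prop:jost}
For every $\lambda\in\C_+$,
\[
\limsup_{\eps\to0}\ \eps\log\|\ff_\pm(\lambda)\|\le-G[\varrho_\pm-\omega](\lambda).
\]
\end{prop}

By admissibility and \eqref{tail}, the following hold uniformly for nodes in compact subsets of $(0,\Am)$:
\begin{gather}
s_n-s_{n+1}=\frac\eps{\varrho(s_n)}+o(\eps),\qquad\arg\frac{\gamma_{n+1}}{\gamma_n}\equiv\pi+\frac{4ts_n}{\varrho(s_n)}+o(1)\pmod{2\pi},\label{spacing}\\
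\eps\log|\gamma_n|=G[\varrho_+-\varrho_-](\ii s_n)-2\int_0^x\kappa(y,s_n)\,\dd y+o(1).\label{modulus}
\end{gather}

\subsection{Blaschke products}

Let $I$ be an open interval with closure in $(0,\Am)$. We say that a set $S$ of nodes in $I$ has \emph{density} $f$ if $\eps\sum_S\delta_{s_n}$ converges weakly to $f\,\dd s$. We write
\[
B_S(\lambda):=\prod_{s_n\in S}\frac{\lambda-\ii s_n}{\lambda+\ii s_n}.
\]
The phrase \emph{away from the nodes} means uniformly at distance at least $c\eps$ from the points $\ii s_n$, $s_n\in I$, for any fixed $c>0$.

\begin{lem}\label{lem:blaschke}
If $S$ has density $f$, then $\eps\log|B_S|=-G[f]+o(1)$ in $\C_+$ away from the nodes. Also $\eps\log|B_S'(\ii s_n)|=-G[f](\ii s_n)+o(1)$ uniformly on $S$.
\end{lem}

\begin{proof}
The nodes are separated by a multiple of $\eps$. So those within distance $\delta$ of the point of evaluation contribute $O(\delta\log(1/\delta))+o(1)$, and the corresponding part of $G[f]$ is equally small. Weak convergence handles the remaining nodes. Now let $\delta\to0$.
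\end{proof}

Suppose that $S$ has density $f=f_-+f_+>0$ on $I$, with $f_\pm\ge0$ continuous. Then $S$ splits into sets $S_\pm\subset\{f_\pm>0\}$ of densities $f_\pm$. To see this, put a node in $S_-$ whenever the integer part of the running sum of $f_-(s_n)/f(s_n)$ increases.

\subsection{The limiting potential}

The functions $u_\pm^\eps:=\eps\log\|\ff_\pm\|$ are subharmonic and nonpositive. By \cite[Theorem~4.1.9]{H1}, every sequence has a subsequence along which each of them tends either to $-\infty$ locally uniformly, or to a subharmonic function in $L^1_{\mathrm{loc}}$. Call the limits $u_\pm$. They satisfy $\limsup u_\pm^\eps\le u_\pm$ pointwise. We may assume that they are not both $-\infty$. Define
\[
W^\eps:=\max_\pm\big(u^\eps_\pm+G[\varrho_\pm]\big),\qquad W:=\max_\pm\big(u_\pm+G[\varrho_\pm]\big),\qquad\mu:=-\frac1{2\pi}\Delta W.
\]
The function $W-G[\varrho]=\max_\pm(u_\pm-G[\varrho_\mp])$ is subharmonic and nonpositive. So $\mu$ is a signed measure, and $\mu\le\varrho$. Our aim is to improve this to $\mu\le\omega$.

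Let $D$ be the open disk with diameter $\ii I$. We will use the following observation twice.

\begin{lem}\label{lem:limit}
Let $0\le f\le\varrho$. Suppose that $\mathbf Y^\eps$ is an analytic matrix function in $D$ with
\[
\eps\log\|\mathbf Y^\eps\|=W^\eps-G[f]+o(1)
\]
away from the nodes. Then $\mu\le f$ in $D$.
\end{lem}

\begin{proof}
The subharmonic functions $\eps\log\|\mathbf Y^\eps\|$ are bounded above away from the nodes. By the maximum principle on small disks around the nodes, they are bounded above on compact subsets of $D$. A subsequence therefore converges in $L^1_{\mathrm{loc}}(D)$ to a subharmonic function. That function equals $W-G[f]$ almost everywhere.
\end{proof}

The function $G[(\varrho_--\varrho_+)(1-\chi_I)]$ is harmonic in $D$ and symmetric about the imaginary axis. So it is the real part of an analytic function $H$ that is real on $\ii I$. Put
\[
\widehat\ff_-:=\ee^{H/\eps}\ff_-,\qquad\widehat\gamma_n:=\ee^{H(\ii s_n)/\eps}\gamma_n.
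\]
Then $\widehat\ff_-=\widehat\gamma_n\ff_+$ at $\ii s_n$, the numbers $\widehat\gamma_n$ and $\gamma_n$ have the same argument, and
\begin{equation}\label{hatgamma}
\eps\log|\widehat\gamma_n|=G[(\varrho_+-\varrho_-)\chi_I](\ii s_n)-2\int_0^x\kappa(y,s_n)\,\dd y+o(1).
\end{equation}

\subsection{The constraint from the moduli}

\begin{lem}\label{lem:moduli}
We have $\mu\le\varrho_+$ and $\mu\le\varrho_-$ in $D$.
\end{lem}

\begin{proof}
Split the nodes in $I$ into sets $S_\pm\subset\{\varrho_\pm>0\}$ of densities $\varrho_\pm\chi_I$, and write $B_\pm=B_{S_\pm}$. The vector
\[
\mathbf h:=\frac{B_+}{B_-}\widehat\ff_--\ff_+\sum_{s_n\in S_-}\frac{r_n}{\lambda-\ii s_n},\qquad r_n:=\frac{\widehat\gamma_nB_+(\ii s_n)}{B_-'(\ii s_n)},
\]
is analytic in $D$, because its residues cancel.

If $\varrho_-(s_n)>0$, then either $x\ge0$ or $A(x)>s_n$. In both cases the integral in \eqref{hatgamma} is nonnegative. Lemma~\ref{lem:blaschke} then gives $\eps\log|r_n|\le o(1)$. It follows that, away from the nodes,
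\[
\eps\log\|[\mathbf h,\ff_+]\|=\max\big\{u_-^\eps+G[\varrho_--\varrho_+],\ u_+^\eps\big\}+o(1)=W^\eps-G[\varrho_+]+o(1).
\]
Lemma~\ref{lem:limit} yields $\mu\le\varrho_+$. For the other inequality, exchange the roles of $\widehat\ff_-$ and $\ff_+$ and replace $\widehat\gamma_n$ by its reciprocal.
\end{proof}

\subsection{The constraint from the phases}

Assume now that $\varrho_0<\min\{\varrho_-,\varrho_+\}$ on $I$. Then $s<A(x)$ on $I$, so the integral in \eqref{hatgamma} vanishes.

\begin{lem}\label{lem:alternate}
There are an angle $\theta$, depending on $\eps$, and a set $S$ of nodes of density $(\varrho-2\varrho_0)\chi_I$, such that the numbers $\cos(\theta+\arg\gamma_n)$ alternate in sign along $S$ and have modulus at least $\eps^2$.
\end{lem}

\begin{proof}
Given $\theta$, form $S$ by taking one node from each maximal run on which the cosine has constant sign. By \eqref{spacing} and \eqref{alias}, the angular distance from $\gamma_n$ to $\gamma_{n+1}$ is $d(s_n)+o(1)$, where
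\[
d:=\pi(1-2\varrho_0/\varrho)\in(0,\pi].
\]

Near a point where $\varrho_0>0$, the arguments of the $\gamma_n$ turn in a fixed direction by steps smaller than $\pi$. Each half turn produces one sign change. So on the open set $\{\varrho_0>0\}$ the density of $S$ is $\varrho d/\pi=\varrho-2\varrho_0$, whatever $\theta$ is. On the set $\{\varrho_0=0\}$, every limiting density of $S$ is at most $\varrho$.

Averaged over $\theta$, the total number of sign changes is $\eps^{-1}(\int_I(\varrho-2\varrho_0)\,\dd s+o(1))$. The angles for which some cosine has modulus below $\eps^2$ form a set of measure $O(\eps)$. So we can choose $\theta$ outside that set with at least the average number of sign changes, up to $O(1)$. For this choice the density must equal $\varrho-2\varrho_0$ on all of $I$.
\end{proof}

\begin{lem}\label{lem:phases}
If $\varrho_0<\min\{\varrho_-,\varrho_+\}$ on $I$, then $\mu\le\varrho_0$ in $D$.
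\end{lem}

\begin{proof}
Take $S$ from Lemma~\ref{lem:alternate}. We compare $[\widehat\ff_-,\ff_+]$ with the reflectionless matrix $\mathbf G=[\mathbf g_-,\mathbf g_+]$ that satisfies $\mathbf g_-=\widehat\gamma_n\mathbf g_+$ at $\ii s_n$ for $s_n\in S$. To construct it, start from $\mathbb I$ and multiply on the left by
\[
\mathbb I-\frac{2\ii s_n}{\lambda+\ii s_n}\mathbf P_n
\]
for each node in turn. Here $\mathbf P_n$ is the orthogonal projection onto the image of $(1,-\widehat\gamma_n)^\top$ under the preceding product at $\ii s_n$. The matrix $\mathbf G$ is bounded and analytic in $\C_+$, it is unitary on $\R$, and $\det\mathbf G=B_S$.

Consider the meromorphic function
\[
\frac{\mathbf g_+(-\lambda^*)^\dagger\mathbf g_-(\lambda)}{(\lambda+\ii)^2B_S(\lambda)}.
\]
Its modulus on $\R$ is at most $(1+\lambda^2)^{-1}$. The residue theorem gives
\[
\bigg|\sum_{s_n\in S}\frac{\widehat\gamma_n\|\mathbf g_+(\ii s_n)\|^2}{(1+s_n)^2\,\ii B_S'(\ii s_n)}\bigg|\le\frac12.
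\]
The numbers $\ii B_S'(\ii s_n)$ are real and alternate in sign. So after multiplication by $\ee^{\ii\theta}$, all terms have real parts of the same sign. Hence
\[
|\widehat\gamma_n|\,\|\mathbf g_+(\ii s_n)\|^2=|\widehat\gamma_n|^{-1}\|\mathbf g_-(\ii s_n)\|^2\le C\eps^{-2}|B_S'(\ii s_n)|.
\]
By Lemma~\ref{lem:blaschke} and \eqref{hatgamma}, this means that
\begin{equation}\label{atnodes}
\eps\log\|\mathbf g_\pm(\ii s_n)\|\le-G[(\varrho_\pm-\varrho_0)\chi_I](\ii s_n)+o(1),\qquad s_n\in S.
\end{equation}

Split $S$ into sets $S_\pm$ of densities $(\varrho_\pm-\varrho_0)\chi_I$, and write $B_\pm=B_{S_\pm}$. The matrix $\mathbf N:=[\mathbf g_-/B_-,\mathbf g_+/B_+]$ is unitary on $\R$. By \eqref{atnodes}, its residues in $\C_+$ are at most $\ee^{o(1/\eps)}$. Subtracting the principal parts and applying the maximum principle gives $\|\mathbf N\|\le\ee^{o(1/\eps)}$ away from the nodes. Since $\det\mathbf N=1$, the same bound holds for $\mathbf N^{-1}$.

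Finally, set
\[
\mathbf Y^\eps:=[\widehat\ff_-,\ff_+]\mathbf G^{-1}=[\widehat\ff_-/B_-,\ff_+/B_+]\mathbf N^{-1}.
\]
This matrix is analytic in $D$, because at each $\ii s_n$ with $s_n\in S$ the first factor annihilates the kernel of $\mathbf G$. The second expression shows that, away from the nodes,
\[
\eps\log\|\mathbf Y^\eps\|=W^\eps-G[\varrho_0\chi_I+\varrho_+(1-\chi_I)]+o(1).
\]
Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:jost}]
The inequality $\mu\le\varrho$ and Lemmas~\ref{lem:moduli} and~\ref{lem:phases} give $\mu\le\omega$ throughout $\C_+$. So $W-G[\omega]$ is subharmonic. It is bounded above by $G[\varrho]$, which vanishes at $\R\cup\{\infty\}$. By the maximum principle $W\le G[\omega]$, and this says that $u_\pm\le-G[\varrho_\pm-\omega]$.
\end{proof}

\section{Proof of Theorem~\ref{thm:bound}}\label{sec:inner}

\subsection{Passage to the inner scale}

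The functions
\[
\Psi^\eps(X,T):=\eps\,\psi^\eps(x_\eps+\eps^2X,t_\eps+\eps^3T)
\]
solve the NLS equation with $\eps=1$. The rescaling preserves mass and multiplies energy by $\eps^2$. By the Gagliardo-Nirenberg inequality, $\Psi^\eps$ is bounded in $L^\infty_TH^1_X$. By the equation, $\Psi^\eps_T$ is bounded in $L^\infty_TH^{-1}_X$. So every sequence has a subsequence along which $\Psi^\eps$ converges locally uniformly to a function $\Psi^0$. We work along such a subsequence.

The Jost matrix of $\Psi^\eps$ is
\[
\mathbf F^\eps(\Lambda;X,T):=[\ff_-,\ff_+](\Lambda/\eps;x_\eps+\eps^2X,t_\eps+\eps^3T).
\]
Let $\mathbf Z^\eps(\Lambda;X,T)$ be the solution of the rescaled Lax pair that equals $\mathbb I$ at $X=T=0$. It is entire in $\Lambda$, and
\begin{equation}\label{transfer}
\mathbf F^\eps(\Lambda;X,T)=\mathbf Z^\eps(\Lambda;X,T)\,\mathbf F^\eps(\Lambda;0,0)\,\ee^{\ii\vartheta\sigma_3}.
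\end{equation}
Since $\mathbf U$ and $\mathbf U_0$ are skew-Hermitian and $\Psi^\eps$ is bounded,
\[
\log\|\mathbf Z^\eps\|\le|\Lambda X|+(|\Lambda|^2+C|\Lambda|)|T|.
\]
Fix $T$. By Montel's theorem and the $X$-equation, along a further subsequence all the matrices in \eqref{transfer} converge locally uniformly in $\Lambda$ and $X$. Call the limits $\mathbf F=[\mathbf F_-,\mathbf F_+]$ and $\mathbf Z$. Define
\begin{equation}\label{beta}
\beta_\pm:=2\int_0^{\Am}s(\varrho_\pm-\omega)\,\dd s=\tfrac12M_\pm-2\nu,\qquad\mathbf W:=[\ee^{\ii\beta_-/\Lambda}\mathbf F_-,\ \ee^{\ii\beta_+/\Lambda}\mathbf F_+].
\end{equation}

\begin{lem}\label{lem:inner}
The matrix $\mathbf W$ extends analytically to the Riemann sphere without $\Lambda=0$. It is unitary on $\R\setminus\{0\}$, is a contraction in $\C_+$, and has determinant $\ee^{-4\ii\nu/\Lambda}$. At infinity,
\begin{equation}\label{P}
\mathbf W=\mathbb I-\frac{\ii\mathbf P}\Lambda+O(\Lambda^{-2}),\qquad\mathbf P=\mathbf P^\dagger\ge0,\quad\operatorname{tr}\mathbf P=4\nu,\quad\Psi^0=2P_{12}.
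\end{equation}
\end{lem}

\begin{proof}
We first bound the columns. Fix $R>\Am$. In the region $\C_+\cap\{|\lambda|>R\}$, the nonpositive subharmonic function $\log\|\ff_\pm\|$ is at most the Poisson integral of its values on the semicircle. At $\lambda=\Lambda/\eps$, the Poisson kernel at the point $R\ee^{\ii\phi}$ equals
\[
\eps\Big(\frac{2R}\pi|\Im\Lambda^{-1}|\sin\phi+o(1)\Big).
\]
Also,
\[
\frac{2R}\pi\int_0^\pi G[f](R\ee^{\ii\phi})\sin\phi\,\dd\phi=2\int_0^{\Am}sf(s)\,\dd s.
\]
Apply Proposition~\ref{prop:jost} at the points $(x_\eps+\eps^2X,t_\eps+\eps^3T)$, and use Fatou's lemma. This gives $\|\mathbf F_\pm\|\le|\ee^{-\ii\beta_\pm/\Lambda}|$. So the columns of $\mathbf W$ have norm at most $1$.

Next we find the determinant. Let $S$ be the set of all nodes in a compact interval $I$, and write $a=B_Sa_1$. Then $|a_1|\le1$, and by \eqref{basic}
\[
a_1(\lambda)=1-\frac{\ii\delta}{\eps\lambda}+O(\lambda^{-2}),\qquad\delta=\frac M2-2\int_Is\varrho\,\dd s+o(1).
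\]
Hence the Herglotz function $\ii(1-a_1)/(1+a_1)$ is the Cauchy transform of a measure of mass $\delta/(2\eps)$. It follows that $|1-a_1(\Lambda/\eps)|\le\delta/\Im\Lambda$. Moreover, $B_S(\Lambda/\eps)\to\exp(-2\ii\Lambda^{-1}\int_Is\varrho\,\dd s)$. Letting $I$ exhaust $(0,\Am)$ and using \eqref{mass}, we obtain $\det\mathbf F=\ee^{-\ii M/(2\Lambda)}$. Thus $\det\mathbf W=\ee^{-4\ii\nu/\Lambda}$.

A $2\times2$ matrix with columns of norm at most $1$ and determinant of modulus $1$ is unitary. So $\mathbf W$ has unitary boundary values almost everywhere. It is therefore a contraction, and the formula $\mathbf W(\Lambda^*)^{-\dagger}$ continues it across $\R\setminus\{0\}$ and infinity. By \eqref{large}, $\mathbf W(\infty)=\mathbb I$. Unitarity, contractivity, and the determinant give the three stated properties of $\mathbf P$. Finally, $\mathbf W_X=-\ii\Lambda[\sigma_3,\mathbf W]+\mathbf U\mathbf W$ with potential $\Psi^0$. The terms of order $\Lambda^0$ give $\Psi^0=2P_{12}$.
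\end{proof}

\subsection{The two inequalities}

Since $\mathbf P\ge0$,
\begin{equation}\label{amgm}
|\Psi^0|=2|P_{12}|\le2\sqrt{P_{11}P_{22}}\le\operatorname{tr}\mathbf P=4\nu.
\end{equation}
This holds at every $(X,T)$, and at the origin it proves \eqref{amp}.

Next, $F_{11}=1-\ii(\beta_-+P_{11})/\Lambda+O(\Lambda^{-2})$. Pass to the limit in \eqref{large}, and then let $\Lambda\to\ii\infty$. This gives
\[
\liminf\int_{-\infty}^{x_\eps}|\psi^\eps(y,t_\eps)|^2\,\dd y\ge2\beta_-=M_--4\nu.
\]
In the same way, the mass to the right of $x_\eps$ has lower limit at least $M_+-4\nu$. The total mass tends to $M$, so \eqref{transport} follows.

\subsection{The case of equality}

If $\nu=0$, then $\Psi^0\equiv0$ by \eqref{amgm}. Otherwise, a rescaling of $(\Lambda,X,T)$ and a constant diagonal conjugation reduce us to $\nu=1$ and $\Psi^0(0,0)=4$. Equality in \eqref{amgm} then forces all four entries of $\mathbf P(0,0)$ to equal $2$.

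Let $\mathbf v=(1,-1)^\top/\sqrt2$, so that $\mathbf P(0,0)\mathbf v=\mathbf0$. The function $\mathbf v^\dagger\mathbf W(\Lambda;0,0)\mathbf v$ has modulus at most $1$ in $\C_+$, and it equals $1+O(\Lambda^{-2})$ at infinity. By Hopf's lemma it is identically $1$. Hence $\mathbf W(\Lambda;0,0)\mathbf v=\mathbf v$. By unitarity on $\R$, this matrix acts on $\mathbf v^\perp$ as multiplication by its determinant. Therefore
\[
\ee^{2\ii/\Lambda}\mathbf W(\Lambda;0,0)=\mathbf Q\ee^{-2\ii\sigma_3/\Lambda}\mathbf Q^{-1}.
\]
By \eqref{transfer}, $\mathbf W(\Lambda;X,T)=\mathbf Z\,\mathbf W(\Lambda;0,0)\,\ee^{\ii\vartheta\sigma_3}$ with $\mathbf Z$ entire. It follows that
\[
\mathbf R:=\begin{cases}\ee^{2\ii/\Lambda}\,\mathbf W(\Lambda;X,T)\,\ee^{2\ii\sigma_3/\Lambda},&|\Lambda|>1,\\\mathbf Z\,\mathbf Q\,\ee^{\ii\vartheta\sigma_3},&|\Lambda|<1,\end{cases}
\]
solves Riemann-Hilbert Problem~\ref{rhp}. By uniqueness, $\Psi(X,T)=2P_{12}=\Psi^0(X,T)$. Since $T$ and the subsequence were arbitrary, \eqref{profile} follows. This completes the proof of Theorem~\ref{thm:bound}.

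\section{Proof of Theorem~\ref{thm:attain}}\label{sec:attain}

In \cite{BJM} all the numbers $\gamma_n$ coincide at the focus. Here we arrange instead that $\gamma_n=b_-(\ii s_n)/b_+(\ii s_n)$, where $b_\pm$ are analytic functions that are as large near infinity as Proposition~\ref{prop:jost} allows.

\subsection{Approximation of WKB functions by bounded analytic functions}

\begin{lem}\label{lem:dbar}
Let $f\ge0$ be an integrable density on $(0,\Am)$ whose logarithmic potential is continuous in $\C$. Suppose that $f$ is smooth near a finite union $J\subset(0,\Am)$ of compact intervals. Let $h_\eps$ be a family that is bounded in $C^\infty$ near $J$ and satisfies there
\[
\Re h_\eps(s)=-G[f](\ii s)+O(\eps),\qquad|\Im h_\eps'(s)|\le\pi f(s)-c,\qquad c>0.
\]
Then for every $N$ there are functions $p$, analytic in $\C_+$, such that
\[
p(\ii s)=\ee^{h_\eps(s)/\eps}\big(1+O(\eps^N)\big)\ \text{ near }J,\qquad\eps\log|p|\le-G[f]+o(1)\ \text{ uniformly in }\C_+.
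\]
\end{lem}

\begin{proof}
Write $\lambda=\xi+\ii s$, and fix $L$ much larger than $N$. Extend a smooth function $h(s)$ by the Taylor polynomial
\[
h^\sharp(\lambda):=\sum_{k=0}^L\frac{h^{(k)}(s)}{k!}(-\ii\xi)^k,\qquad\text{so that}\qquad\overline\partial h^\sharp=O(|\xi|^L).
\]
Near $\ii J$, the jump relation for a single layer potential gives
\[
-G[f](\lambda)=-G[f](\ii s)+\pi f(s)|\xi|+O(\xi^2).
\]
So in a thin neighborhood of $\ii J$ we have $\Re h_\eps^\sharp\le-G[f]-\frac c2|\xi|+O(\eps)$. Choose cutoffs $\chi_1(s)$ and $\chi_2(\xi)$, equal to $1$ near $J$ and near $0$ respectively, whose product is supported in this neighborhood. The function $g:=\chi_1^\sharp\chi_2\exp(h_\eps^\sharp/\eps)$ then satisfies
\begin{equation}\label{dbar}
|g|\le C\ee^{-G[f]/\eps},\qquad|\overline\partial g|\le C\eps^{L-1}\ee^{-G[f]/\eps}.
\end{equation}

We now correct $g$. Write $-G[f]=\phi+\Re m$, where
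\[
\phi(\lambda):=\int\log\Big|\frac{\lambda-\ii s}{\lambda+\ii s+\ii}\Big|f(s)\,\dd s,\qquad m(\lambda):=\int\log\Big(\frac{\lambda+\ii s+\ii}{\lambda+\ii s}\Big)f(s)\,\dd s.
\]
The function $m$ is analytic in $\C_+$. The function $\phi$ is continuous and subharmonic on an open disk of the Riemann sphere that contains $\overline{\C_+}\cup\{\infty\}$. Identify that disk with the unit disk by a M\"obius map.

H\"ormander's theorem \cite[Theorem~4.4.2]{H2} says that on the unit disk, for any subharmonic $\varphi$, the equation $\overline\partial v=r$ has a solution with $\|v\ee^{-\varphi}\|_2\le2\|r\ee^{-\varphi}\|_2$. Take $\varphi=\phi/\eps$ and $r=\ee^{-m/\eps}\overline\partial g$. By \eqref{dbar}, $\|v\ee^{-\phi/\eps}\|_2=O(\eps^{L-1})$.

At the center of a disk of radius $\eps$ we have $|v|\le C\eps^{-1}\|v\|_{L^2}+C\eps\sup|\overline\partial v|$, with the norms taken over that disk. Near $\ii J$ the function $\phi$ is Lipschitz, so $|v|\le C\eps^{L-2}\ee^{\phi/\eps}$ there. On $\overline{\C_+}\cup\{\infty\}$, uniform continuity of $\phi$ gives $\eps\log|v|\le\phi+o(1)$. Hence $p:=g-\ee^{m/\eps}v$ has the required properties.
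\end{proof}

For $A\in\mathcal K$, the logarithmic potentials of $\varrho_\pm$ are continuous. Indeed, by \eqref{rho} each is an integral over $y$ of continuous functions of $\lambda$ that are locally bounded by $CA(y)(1+|\log A(y)|)$.

\subsection{The interpolating functions}

We may assume that $x^\circ\ge0$. Indeed, reflection in $x$ preserves the hypotheses and the value of $\nu$, and by Theorem~\ref{thm:bound} it suffices to prove that $\eps\psi^\eps(x^\circ,t^\circ)\to4\nu$. From now on all densities and the numbers $\gamma_n$ are evaluated at $(x^\circ,t^\circ)$.

Fix $\delta>0$. We choose the following objects:
\begin{itemize}
\item a function $\widetilde\omega\in C_0^\infty(0,A(x^\circ))$, possibly negative, with $\widetilde\omega\le\omega$ and $\|\omega-\widetilde\omega\|_1<\delta$;
\item finitely many disjoint compact intervals $J_j\subset(0,A(x^\circ))$ with union $J$, and integers $K_j$, such that
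\begin{equation}\label{strict}
\widetilde\omega<\omega\quad\text{and}\quad\Big|(2K_j+1)\varrho+\frac{4t^\circ s}\pi\Big|<\varrho-2\widetilde\omega\qquad\text{on }J_j;
\end{equation}
\item a compact interval $J'\subset(A(x^\circ),\Am)$, which is empty if $x^\circ=0$.
\end{itemize}
We require that the integral of $\varrho$ outside $J\cup J'$ be less than $\delta$. Such a choice is possible. First take $\widetilde\omega<\omega$ on a large compact subinterval of $(0,A(x^\circ))$. By \eqref{alias} and compactness, that interval can be cut into finitely many pieces on which \eqref{strict} holds. Then shrink the pieces slightly.

Define the nonnegative densities
\[
f_+:=\varrho_+-\widetilde\omega,\qquad f_-:=\varrho_--\widetilde\omega-\varrho\chi_{J'}.
\]
They are smooth and positive near $J$. Let $B'$ be the Blaschke product over the nodes in $J'$; the prime on $B'$ is a label, and we write $\partial B'$ for its derivative. Near $J$, a Riemann sum estimate and Proposition~\ref{prop:wkb} give
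\[
\eps\log B'(\ii s)=-G[\varrho\chi_{J'}](\ii s)+O(\eps)\qquad\text{in }C^\infty,
\]
where the imaginary part of the logarithm is $0$ or $\pi$.

\subsubsection{The nodes in $J$}

Fix a large $N$. Near $J_j$ put
\[
\Gamma_\eps(s):=\Xi_\eps(s)-2sx^\circ+\ii(2K_j+1)\Big(\Phi_\eps(s)+\frac{\pi\eps}2\Big)-2\ii s^2t^\circ.
\]
By Proposition~\ref{prop:wkb}, $\gamma_n=\ee^{\Gamma_\eps(s_n)/\eps}(1+O(\eps^{N-1}))$. The freedom to choose the integer $K_j$ is the one used in \cite{BJM}, but here it may vary along the spectrum.

Let $\Theta:=(2K_j+1)\Phi-2s^2t^\circ$. By \eqref{tail}, $\Gamma_\eps=G[\varrho_+-\varrho_-](\ii s)+\ii\Theta+O(\eps)$. By \eqref{strict}, $|\Theta'|<\pi(f_-+f_+)$ near $J$. Choose $\Theta_+$ with $\Theta_+'=-f_+\Theta'/(f_-+f_+)$, and set
\[
h_+:=-G[f_+](\ii s)+\ii\Theta_+,\qquad h_-:=h_++\Gamma_\eps-\eps\log B'(\ii s).
\]
The pairs $(f_+,h_+)$ and $(f_-,h_-)$ satisfy the hypotheses of Lemma~\ref{lem:dbar}. We obtain analytic functions $p_\pm$ with $\eps\log|p_\pm|\le-G[f_\pm]+o(1)$ in $\C_+$. On the imaginary axis near $\ii J$, equality holds in these bounds and
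\begin{equation}\label{ratio}
\frac{B'p_-}{p_+}=\ee^{\Gamma_\eps/\eps}\big(1+O(\eps^N)\big).
\end{equation}

\subsubsection{The behavior at infinity and the nodes in $J'$}

Fix a small $\eta>0$. Let $B_\pm$ be finite Blaschke products, equal to $1$ at infinity, whose zeros lie on a vertical line $\Re\lambda=\xi_0>0$ and have density $(1+\eta)f_\pm$. Since $G[f_\pm]$ is uniformly continuous, we can take $\xi_0$ so small that for small $\eps$
\begin{equation}\label{Bpm}
\big|\eps\log|B_\pm|+(1+\eta)G[f_\pm]\big|\le\eta^2\qquad\text{on }\ii(0,\Am).
\end{equation}
Define
\begin{equation}\label{b}
\begin{aligned}
b_+&:=-B_++\ee^{-\eta^2/\eps}p_+,\\
b_-&:=B'\bigg(B_-\Big(1+\sum_{s_n\in J'}\frac{d_n}{\lambda-\ii s_n}\Big)+\ee^{-\eta^2/\eps}p_-\bigg),\qquad d_n:=\frac{\gamma_nb_+}{B_-\,\partial B'}\bigg|_{\lambda=\ii s_n}.
\end{aligned}
\end{equation}
These functions are bounded and analytic in $\C_+$.

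\begin{lem}\label{lem:b}
If $\eta$ is small enough, the following hold as $\eps\to0$.
\begin{enumerate}
\item $b_-(\ii s_n)=\gamma_nb_+(\ii s_n)$ for $s_n\in J'$.
\item $b_+=-B_++o(1)$ and $b_-=B'B_-+o(1)$, uniformly in $\C_+$.
\item $b_-(\ii s)/b_+(\ii s)=\ee^{\Gamma_\eps(s)/\eps}(1+O(\eps^N))$ for $s$ near $J$.
\end{enumerate}
\end{lem}

\begin{proof}
Property (1) is the definition of $d_n$.

On $\ii J'$ we have $\eps\log|b_+|\le-G[f_+]+O(\eta)$. Combine this with \eqref{modulus}, \eqref{Bpm}, and Lemma~\ref{lem:blaschke}. The potentials cancel, because $f_-+\varrho\chi_{J'}-f_+=\varrho_--\varrho_+$. We are left with
\[
\eps\log|d_n|\le-2\int_0^{x^\circ}\kappa(y,s_n)\,\dd y+O(\eta).
\]
The integral has a positive lower bound on $J'$, since $s>A(x^\circ)$ there. So for small $\eta$ the $d_n$ are exponentially small. The terms $\ee^{-\eta^2/\eps}p_\pm$ are exponentially small as well. This proves (2) on $\R$, and the maximum principle extends it to $\C_+$.

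Finally, take $\eta<\frac13\min_{\ii J}G[f_\pm]$. Then \eqref{Bpm} shows that, on the imaginary axis near $\ii J$, the functions $B_\pm$ are exponentially smaller than $\ee^{-\eta^2/\eps}p_\pm$. So (3) follows from \eqref{ratio}.
\end{proof}

\subsection{The perturbed data}

By Lemma~\ref{lem:b}(3), near $J_j$ we have
\[
\tau(s):=\frac{b_-(\ii s)}{b_+(\ii s)}\ee^{(2sx^\circ+2\ii s^2t^\circ)/\eps}=\ee^{\Xi_\eps(s)/\eps}\ee^{\ii(2K_j+1)(\Phi_\eps(s)/\eps+\pi/2)}\big(1+O(\eps^N)\big).
\]
The explicit phase has a derivative of exact order $1/\eps$. At $s_n$ it is within $O(\eps^{N-1})$ of $\pi(2K_j+1)(n+1)$. By the intermediate value theorem, for each node $s_n\in J$ there is a number $\widetilde s_n=s_n+O(\eps^N)$ at which $\widetilde\tau_n:=\tau(\widetilde s_n)$ is real. Moreover, $\widetilde\tau_n=\tau_n(1+O(\eps^{N-1}))$.

Let $\widetilde A$ be the real potential given by Proposition~\ref{prop:stable} for these replacements. Let $\widetilde\ff_\pm$ be the Jost vectors of its solution at $(x^\circ,t^\circ)$. By \eqref{gamma}, the vector $b_+\widetilde\ff_--b_-\widetilde\ff_+$ vanishes exactly at the points $\ii\widetilde s_n$ with $s_n\in J$. By Lemma~\ref{lem:b}(1), it also vanishes at the points $\ii s_n$ with $s_n\in J'$. Let $\widetilde B$ be the Blaschke product over all these points. The maximum principle gives
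\begin{equation}\label{abc}
\|b_+\widetilde\ff_--b_-\widetilde\ff_+\|\le3|\widetilde B|\qquad\text{in }\C_+.
\end{equation}

Now evaluate at $\lambda=\Lambda/\eps$. By Lemma~\ref{lem:b}(2), letting first $\eps\to0$ and then $\eta,\delta\to0$ gives
\begin{equation}\label{limits}
b_+\to-\ee^{-\ii\beta_+/\Lambda},\qquad b_-\to\ee^{-\ii\beta_-/\Lambda},\qquad\widetilde B\to\ee^{-\ii M/(2\Lambda)},
\end{equation}
locally uniformly in $\Lambda\in\C_+$.

We combine these limits by a diagonal choice. For $k=1,2,\dots$, take $\delta=1/k$ and a suitable $\eta\le1/k$. Then take $N$ so large that, for small $\eps$, the first $k$ Schwartz seminorms of $\widetilde A-A$ are at most $\eps^k$. Use the $k$th construction for $\eps_{k+1}<\eps\le\eps_k$, where $\eps_k\to0$ sufficiently fast. This defines admissible data $A^\eps$, with $A^\eps-A=O(\eps^\infty)$, for which \eqref{abc} and \eqref{limits} hold as $\eps\to0$.

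\subsection{Identification of the peak}

Apply Section~\ref{sec:inner} to the data $A^\eps$ at the point $(x^\circ,t^\circ)$. Let $\mathbf W$ be any resulting limit at $X=T=0$, and put $\mathbf v=(1,1)^\top/\sqrt2$. Since $\frac12M-\beta_--\beta_+=4\nu$, relations \eqref{abc} and \eqref{limits} show that $\ee^{4\ii\nu/\Lambda}\mathbf W\mathbf v$ is bounded in $\C_+$. Its boundary values are unit vectors, so
\[
\|\mathbf W\mathbf v\|\le|\ee^{-4\ii\nu/\Lambda}|.
\]
Letting $\Lambda\to\ii\infty$ in \eqref{P} gives $\mathbf v^\dagger\mathbf P\mathbf v\ge4\nu$. But $\mathbf P\ge0$ has trace $4\nu$, so $\mathbf P=4\nu\mathbf v\mathbf v^\dagger$. Hence $\Psi^0(0,0)=4\nu$. This holds along every subsequence, so $\eps\psi^\eps(x^\circ,t^\circ)\to4\nu$. Theorem~\ref{thm:bound} now gives the profile.

Suppose finally that $A$ is regular. Then Proposition~\ref{prop:stable} also applies with $w=\sech x$, and we include this weight in the diagonal choice. For small $\eps$, the function $A^\eps$ then has exactly one critical point. It is a maximum, at distance $O(\eps^\infty)$ from the origin. Translating it to the origin puts $A^\eps$ in $\mathcal K$ and affects none of the other conclusions. This completes the proof of Theorem~\ref{thm:attain}.

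\appendix
\section{Proofs of the estimates at $t=0$}\label{app}

Throughout this appendix $A\in\mathcal K$ and $t=0$. The variable $s$ lies in a compact subset of $(0,\Am)$. By \eqref{green},
\[
G_\pm(x,s):=G[\varrho_\pm(\cdot;x)](\ii s)=\int_{\pm(y-x)>0}\big(s-\kappa(y,s)\big)\,\dd y.
\]
These functions are Lipschitz in $s$, uniformly in $x$. In terms of $p=w_1+w_2$ and $q=w_1-w_2$, the first equation of \eqref{lax} reads
\begin{equation}\label{pq}
\eps p_x=(-\ii\lambda-A)q,\qquad\eps q_x=(-\ii\lambda+A)p.
\end{equation}

\begin{lem}\label{lem:growth}
Let $w$ be a weight as in Proposition~\ref{prop:stable}. For $|\lambda-\ii s|\le\eps^2$ and all $x\in\R$,
\[
\|\ff_\pm\|\le\eps^{-C}\ee^{-G_\pm/\eps},\qquad|f_{-,2}|\le\eps^{-C}w\,\ee^{-G_-/\eps},\qquad|f_{+,1}|\le\eps^{-C}w\,\ee^{-G_+/\eps}.
\]
\end{lem}

\begin{proof}
By the Lipschitz property we may assume that $-\ii\lambda=s+\ii\delta$ with $\delta$ real. Let $E:=\alpha|p|^2+\beta|q|^2$, where $\alpha:=s+A$ and $\beta:=\max\{|s-A|,\eps^{2/3}\}$. Then
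\[
\eps E_x=2\alpha(s-A+\beta)\Re(p^*q)+2\delta(\beta-\alpha)\Im(p^*q)+\eps(\alpha_x|p|^2+\beta_x|q|^2).
\]
Use $2|pq|\le E/\sqrt{\alpha\beta}$. The two zeros of $s-A$ are simple, and $\beta-\alpha=-2A$ for large $|x|$. It follows that
\[
|E_x|\le\Big(\frac{2\kappa}\eps+r\Big)E,\qquad\int_\R r\,\dd x=O(\log(1/\eps)).
\]
Integrating from $\pm\infty$ gives the first bound. For the second, insert the first into \eqref{volterra} and use $G_-(x,s)-G_-(y,s)\le s(x-y)$ for $y<x$. The third is symmetric to the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wkb}]
Let $\lambda=\ii s$ and $z=\int_0^x(s+A)\,\dd y$. Then \eqref{pq} becomes
\[
\eps^2q_{zz}=Vq,\qquad p=\eps q_z,\qquad V:=\frac{s-A}{s+A}.
\]
The potential $V$ is smooth in $(z,s)$, tends rapidly to $1$ at infinity, and has two simple zeros $z_-<0<z_+$.

We use the classical connection formula at a simple turning point \cite[Chapters~10 and~11]{Olver}, in the following form. Let $Z$ be the Liouville-Green expansion near $z=0$ with leading term $|V|^{-1/4}\exp(\frac\ii\eps\int_0^z|V|^{1/2})$, truncated at order $N$. Then the solution with $q\sim\ee^{z/\eps}$ as $z\to-\infty$ satisfies
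\[
(q,\eps q_z)=2\Re\big(C\cdot(Z,\eps Z_z)\big)+O(\eps^N|C|)\qquad\text{at }z=0,
\]
uniformly in $s$. Here $\eps\log C$ is a polynomial in $\eps$ whose coefficients are smooth in $s$, and
\[
\eps\log C=z_-+\int_{-\infty}^{z_-}(V^{1/2}-1)\,\dd z+\ii\int_{z_-}^0|V|^{1/2}\,\dd z-\frac{\ii\pi\eps}4+O(\eps^2).
\]
The reflected statement holds for the solution that decays as $z\to+\infty$.

Apply this to $q_-\sim\ee^{sx/\eps}$ and $q_+\sim-\ee^{-sx/\eps}$. Since $|V|^{1/2}\dd z=|s^2-A^2|^{1/2}\dd x$, their coefficients $C_\pm$ satisfy
\[
\eps\log|C_\pm|=-G_\pm(0,s)+O(\eps^2),\qquad\frac{C_-}{C_+}=\ii\exp\Big(\frac{\Xi_\eps+\ii\Phi_\eps}\eps\Big).
\]
The second formula defines $\Xi_\eps$ and $\Phi_\eps$, and they have the stated leading terms. Since $a=\frac12(q_-p_+-p_-q_+)$, we find
\begin{equation}\label{a}
a(\ii s)=2\ee^{-L_\eps(s)/\eps}\big(\cos(\Phi_\eps(s)/\eps)+O(\eps^N)\big),\qquad L_\eps=G_-+G_++O(\eps)\ \text{ in }C^\infty.
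\end{equation}

By Lemma~\ref{lem:growth} and Cauchy's estimate, the second derivative of the error term in \eqref{a} is $O(\eps^{-C})$, with $C$ independent of $N$. We may assume that $N$ is large. By interpolation, the first derivative of the error is then $o(1)$. So each zero of the cosine gives exactly one eigenvalue, at the stated location, and
\begin{equation}\label{aprime}
|a'(\ii s_n)|\ge c\,\eps^{-1}\ee^{-(G_-+G_+)/\eps}.
\end{equation}
Finally, the real-linear map $C\mapsto\Re(C\cdot(Z,\eps Z_z))$ is uniformly invertible. So $\ww_-=\tau_n\ww_+$ implies $\tau_n=(C_-/C_+)(1+O(\eps^N))$. This gives the formula for $\tau_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
We use the standard Darboux transformation; see, for example, \cite{DP}. To add an eigenvalue $\ii s$ with connection coefficient $\tau$, one multiplies both Jost solutions by $\mathbb I-2\ii s(\lambda+\ii s)^{-1}\mathbf P$. Here $\mathbf P$ is the orthogonal projection onto $\ww_-(\ii s)-\tau\ww_+(\ii s)$. The potential changes by $4sP_{12}$, and the other discrete data do not change. A simple eigenvalue is removed by the inverse operation. When $s$ and $\tau$ are real, both operations preserve the class of real Schwartz potentials.

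Remove the chosen eigenvalues and add the new ones. This gives $\widetilde A$, with Jost solutions $\widetilde\ww_\pm=\mathbf D\ww_\pm$. The matrix $\mathbf D=\mathbb I+\mathbf D_1\lambda^{-1}+\cdots$ is rational in $\lambda$ and unitary on $\R$. Its determinant is $d:=\widetilde a/a$, and
\begin{equation}\label{D}
\eps\mathbf D_x=-\ii\lambda[\sigma_3,\mathbf D]+\widetilde{\mathbf U}\mathbf D-\mathbf D\mathbf U,\qquad\widetilde{\mathbf U}-\mathbf U=\ii[\sigma_3,\mathbf D_1].
\end{equation}

We estimate $\mathbf D$ for $x\ge0$; the case $x\le0$ is symmetric. Surround each chosen point $\ii s_n$ by a circle of radius $\eps^{C_0}$. By \eqref{aprime} and Lemma~\ref{lem:growth}, if $C_0$ is large, then $\ii s_n$ is the only zero of $a$ inside, and on the circle
\[
|a|\ge\eps^C\ee^{-(G_-+G_+)/\eps}.
\]
If $N$ is large, the circle also encloses $\ii\widetilde s_n$, and $d=1+O(\eps^{N-C})$ on it.

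Inside the circle, the matrices
\[
\mathbf H:=\Big[\frac{\ww_--\tau_n\ww_+}a,\ \ww_+\Big],\qquad\widetilde{\mathbf H}:=\Big[\frac{\widetilde\ww_--\widetilde\tau_n\widetilde\ww_+}{\widetilde a},\ \widetilde\ww_+\Big]
\]
are analytic and have determinant $1$. Put $\mathbf E:=\widetilde{\mathbf H}\mathbf H^{-1}$ there. Put $\mathbf E(\lambda):=\mathbf E(\lambda^*)^{-\dagger}$ inside the conjugate circles, and $\mathbf E:=\mathbf D$ elsewhere. On the circle around $\ii s_n$, a direct computation gives $\mathbf E_{\mathrm{out}}=\mathbf E_{\mathrm{in}}\mathbf V$ with
\[
\mathbf V=\mathbb I+\frac1a\Big((d-1)\ww_-+(\widetilde\tau_n-d\tau_n)\ww_+\Big)\big(w_{+,2},\ -w_{+,1}\big).
\]

By Lemma~\ref{lem:growth}, the term containing $\ww_-$ is $O(\eps^{N-C})$, and its off-diagonal part is $O(\eps^{N-C}w)$. By the same lemma and \eqref{tail}, the other term is at most
\[
\eps^{N-C}\exp\Big(-\frac2\eps\int_0^x\kappa(y,s_n)\,\dd y+C\eps x\Big)=O(\eps^{N-C}w).
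\]
So $\mathbf E$ solves a small-norm Riemann-Hilbert problem on $O(1/\eps)$ well separated circles. The Cauchy operator on this contour has $L^2$ norm at most $\eps^{-C}$. Hence, for large $N$, the matrix $\mathbf E$ is given by its Neumann series.

Every off-diagonal term of the series contains an off-diagonal entry of a jump matrix. Therefore, on the circle $|\lambda|=\Am+1$, we have $\mathbf D-\mathbb I=O(\eps^{N-C})$, with off-diagonal part $O(\eps^{N-C}w)$. By \eqref{D}, this is the required bound for $\widetilde A-A$. Differentiating \eqref{D} in $x$ and using induction gives the same two bounds for each $x$-derivative of $\mathbf D$, with one more factor $1/\eps$ at each step. This proves the bounds for the derivatives of $\widetilde A-A$.
\end{proof}

\end{document}
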